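\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\sL}{\mathsf L}
\newcommand{\val}{\mathsf v}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fQ}{\mathfrak Q}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sets of lengths in maximal orders: a short proof]{A short proof of the dichotomy for sets of lengths in maximal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a classical maximal order in a central simple algebra over a global field. Smertnig proved that the cancellative elements of $R$ admit a transfer homomorphism to the zero-sum sequences over a ray class group, provided that stably free left $R$-ideals are free. Over rings of algebraic integers he proved that otherwise no such transfer exists and every positive integer is a distance. We give short proofs of both theorems. The first comes from the primary decomposition of $R/Ra$. For the second we show that every set $\{2,k\}$ is a set of lengths. Dirichlet's theorem in a quadratic subfield replaces all the estimates in the original argument.
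\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a cancellative semigroup with identity. An \emph{atom} of $H$ is a non-unit that is not a product of two non-units. The \emph{set of lengths} $\sL(a)$ of a non-unit $a$ is the set of all $k$ such that $a$ is a product of $k$ atoms, and $\sL(a)=\{0\}$ if $a$ is a unit. The differences between consecutive members of sets of lengths form the \emph{set of distances} $\Delta(H)$. The union of the sets of lengths that contain $k$ is written $\cU_k(H)$.

For a commutative Krull monoid, these invariants are computed through a transfer homomorphism to a monoid $\cB(G_P)$ of zero-sum sequences \cite{GHK}. Smertnig \cite{Sm13} determined how far this extends to the semigroup $R^\bullet$ of cancellative elements of a maximal order $R$. We reprove his two main theorems. Section~\ref{sec:prelim} states the classical results that we use, and Sections~\ref{sec:transfer} and~\ref{sec:distances} contain the proofs. No result of \cite{Sm13} is assumed.

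\begin{thm}[{\cite[Theorem 1.1]{Sm13}}]\label{thm:transfer}
Let $A$ be a central simple algebra over a global field $K$, let $\cO$ be a holomorphy ring in $K$, and let $R$ be a classical maximal $\cO$-order in $A$. Denote by $\cC_A(\cO)$ the group of non-zero fractional ideals of $\cO$ modulo the ideals $t\cO$ with $t\in K^\times$ positive at all real places ramified in $A$. If all stably free left $R$-ideals are free, then there is a transfer homomorphism $\theta\colon R^\bullet\to\cB(\cC_A(\cO))$. Consequently:
\begin{enumerate}
\item $\Delta(R^\bullet)$ is empty or a finite interval with minimum $1$.
\item $\cU_k(R^\bullet)$ is a finite interval for each $k\in\bN$.
\item For some $M\in\bN_0$, all sets of lengths of $R^\bullet$ are almost arithmetical multiprogressions (AAMPs) with bound $M$ and difference in $\Delta(R^\bullet)$. (When $\Delta(R^\bullet)=\emptyset$, this is to mean that they are singletons.)
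\end{enumerate}
\end{thm}

The proof in \cite{Sm13} rests on arithmetical groupoids and a divisorial theory of one-sided ideals. Later proofs work with modules \cite{Sm19} or, over number fields, with adeles \cite{Ba21}, and they cover more rings. The simplest one we know is the account of the module-theoretic proof in \cite{Sm26}. It uses Schanuel's lemma, a cancellation theorem, the splitting of extensions of non-isomorphic simple modules, and a divisor homomorphism on an intermediate monoid. To arrive at $\cB(\cC_A(\cO))$ one then needs Swan's theorem and the existence of primes in ray classes. We apply these last two results at the outset, and the other steps become unnecessary. The underlying ideas are not new: factorizations of the reduced norm were lifted by Estes and Nipp \cite{EN89} and Estes \cite{Es91}, and the use of composition factors of $R/Ra$ is taken from \cite{Sm19,Sm26}.

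The larger simplification is in the converse, which we obtain in a sharper form.

\begin{thm}\label{thm:distances}
Let $A$ be a central simple algebra over a number field $K$ with ring of integers $\cO$, and let $R$ be a classical maximal $\cO$-order in $A$. Suppose that some stably free left $R$-ideal is not free. Then $R^\bullet$ has no transfer homomorphism to $\cB(G_P)$, for any subset $G_P$ of any abelian group. Furthermore, $\{2,k\}$ is a set of lengths of $R^\bullet$ for each $k\ge2$, and
\begin{enumerate}
\item $\Delta(R^\bullet)=\bN$,
\item $\cU_k(R^\bullet)=\bN_{\ge2}$ for each $k\ge2$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.2]{Sm13}, which does not give the sets $\{2,k\}$ and has $\bN_{\ge3}\subset\cU_k(R^\bullet)\subset\bN_{\ge2}$ for $k\ge3$ in place of (2). We know of no proof of that theorem other than the original. It combines bounds of Kirschmer and Voight on Brandt matrices \cite{KV10}, asymptotics for representation numbers of quaternary forms, a count of optimal embeddings, a class number estimate, and a six-case analysis of factorizations. None of these is needed here. We construct an element whose principal left ideals form just two maximal chains. From \cite[Section 7]{Sm13} we do keep two ideas: an element of prime norm that stabilizes finitely many given ideals, and the long atoms $qy^l$ built from it.

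\section{Preliminaries}\label{sec:prelim}

\subsection{Zero-sum sequences and transfer homomorphisms}\label{sec:zss}

Let $G_P$ be a subset of an abelian group. A \emph{sequence} over $G_P$ is an element $S=g_1\cdot\ldots\cdot g_k$ of the free abelian monoid on $G_P$, and $|S|=k$ is its length. The sequences with $g_1+\dots+g_k=0$ form the monoid $\cB(G_P)$. A homomorphism $\theta\colon H\to\cB(G_P)$ is a \emph{transfer homomorphism} if
\begin{itemize}
\item[(T1)] it is surjective, and $\theta(a)$ is empty exactly when $a$ is a unit;
\item[(T2)] whenever $\theta(a)=ST$ in $\cB(G_P)$, there are $b,c\in H$ with $a=bc$, $\theta(b)=S$ and $\theta(c)=T$.
\end{itemize}
In that case $a$ is an atom if and only if $\theta(a)$ is, and repeated use of (T2) gives $\sL(a)=\sL(\theta(a))$. So $H$ and $\cB(G_P)$ have the same sets of lengths.

For a finite abelian group $G$, statements (1)--(3) of Theorem~\ref{thm:transfer} are known to hold with $\cB(G)$ in place of $R^\bullet$. See \cite{GY12} for (1), \cite[Theorem 3.1.3]{Ge09} for (2), and \cite[Chapter 4]{GHK} for (3) and the definition of an AAMP.

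\subsection{Maximal orders}\label{sec:orders}

Let $K$, $\cO$, $A$ and $R$ be as in Theorem~\ref{thm:transfer}. Thus $\cO$ is the Dedekind domain of elements integral outside a finite set of places, and $R^\bullet=R\cap A^\times$. A \emph{left $R$-ideal} is a left ideal $I$ of $R$ that meets $R^\bullet$. Then $R/I$ is finite. The left $R$-ideals isomorphic to $I$ have the form $Ig$ with $g\in A^\times$, and $I$ is free if and only if it is principal. There are finitely many isomorphism classes, by the Jordan--Zassenhaus theorem \cite[Theorem 26.4]{Re75}.

A factorization $a=u_1\cdots u_k$ into atoms gives a chain
\[
R\supsetneq Ru_k\supsetneq Ru_{k-1}u_k\supsetneq\dots\supsetneq Ra
\]
of length $k$, maximal among chains of principal left ideals containing $a$. Every such maximal chain arises in this way. Hence $\sL(a)$ is the set of lengths of these chains.

The reduced norm $\nr(I)$ is the ideal of $\cO$ generated by the reduced norms of the elements of $I$. Clearly $\nr(R)=\cO$ and $\nr(Ig)=\nr(I)\nr(g)$. We recall its local description \cite[\S\S14, 17, 24]{Re75}. For a maximal ideal $\fp$ of $\cO$, the completion $R_\fp$ is a full matrix ring over the valuation ring of a division algebra, and a uniformizer $\pi$ of that ring has $\val_\fp(\nr(\pi))=1$. One has $I_\fp=R_\fp b$ for some $b$, and $b$ has a Smith normal form $\delta\diag(\pi^{e_1},\dots,\pi^{e_s})\varepsilon$ with $\delta,\varepsilon\in R_\fp^\times$. Both $\val_\fp(\nr(I))=\val_\fp(\nr(b))$ and the length of $R_\fp/I_\fp$ equal $e_1+\dots+e_s$. Therefore, for left $R$-ideals $I'\subset I$,
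\begin{equation}\label{eq:length}
\text{the $\fp$-primary component of $I/I'$ has length } \val_\fp(\nr(I'))-\val_\fp(\nr(I))
\end{equation}
as an $R$-module. In particular, $I'=I$ if the two norms agree.

\subsection{Class groups}

We write $[\fb]$ for the class of an ideal $\fb$ in the finite group $\cC_A(\cO)$. The following three classical theorems are also used in \cite{Sm13}.

\smallskip
\emph{Swan's theorem} (\cite[Corollary 9.5]{Sw80}; see also \cite{Yu17}). A left $R$-ideal $I$ is stably free if and only if $[\nr(I)]=0$.

\smallskip
\emph{Eichler's theorem} (\cite[Theorem 34.9]{Re75}). Let $K$ be a number field. Suppose that $A$ is not a quaternion algebra, or that $A$ splits at some place that does not come from a maximal ideal of $\cO$. Then every left $R$-ideal $I$ with $[\nr(I)]=0$ is principal.

\smallskip
\emph{Dirichlet's theorem.} In each ray class of a number field, the prime ideals have positive Dirichlet density \cite[Theorem VII.13.2]{Ne99}. Together with its counterpart for function fields \cite[Proposition 8.9.7]{GHK}, this shows that each class of $\cC_A(\cO)$ contains a maximal ideal of $\cO$.

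\section{Proof of Theorem~\ref{thm:transfer}}\label{sec:transfer}

\begin{center}
\emph{In this section the hypotheses of Theorem~\ref{thm:transfer} are in force.}
\end{center}

\begin{lemma}\label{lem:divisor}
Let $a\in R^\bullet$, and let $\fb$ be an ideal of $\cO$ that divides $\nr(a)\cO$ and has $[\fb]=0$. Then $a=bc$ with $b,c\in R^\bullet$ and $\nr(c)\cO=\fb$.
\end{lemma}

\begin{proof}
The finite module $R/Ra$ is the direct sum of its primary components. By \eqref{eq:length}, the component at $\fp$ has length $\val_\fp(\nr(a))\ge\val_\fp(\fb)$, so it has a submodule of colength $\val_\fp(\fb)$. Write the sum of these submodules as $I/Ra$. Then $\nr(I)=\fb$, again by \eqref{eq:length}. By Swan's theorem $I$ is stably free, and so $I=Rc$ by hypothesis. Since $a\in I$, we get $a=bc$ with $b\in R$, and both factors lie in $A^\times$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
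For $a\in R^\bullet$ write $\nr(a)\cO=\fp_1\cdots\fp_k$ with maximal ideals $\fp_i$, and set
\[
\theta(a)=[\fp_1]\cdot\ldots\cdot[\fp_k].
\]
This sequence has sum $[\nr(Ra)]=0$, since $Ra$ is free. Thus $\theta$ is a homomorphism to $\cB(\cC_A(\cO))$. By \eqref{eq:length}, $\theta(a)$ is empty exactly when $Ra=R$, that is, when $a$ is a unit.

Suppose that $\theta(a)=ST$ with zero-sum sequences $S$ and $T$. Let $\fb$ be a subproduct of $\fp_1\cdots\fp_k$ whose sequence of classes is $T$. Lemma~\ref{lem:divisor} gives $a=bc$ with $\theta(c)=T$, and cancelling $T$ gives $\theta(b)=S$. This is (T2).

Finally, let $T$ be any zero-sum sequence. Choose a maximal ideal in each term of $T$, let $\fb$ be their product, and take $0\ne t\in\fb$. As $\nr(t)$ is a power of $t$, Lemma~\ref{lem:divisor} applies to $t$ and $\fb$ and yields $c$ with $\theta(c)=T$. This completes (T1). Statements (1)--(3) now follow from Section~\ref{sec:zss}.
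\end{proof}

\section{Proof of Theorem~\ref{thm:distances}}\label{sec:distances}

\begin{center}
\emph{In this section the hypotheses of Theorem~\ref{thm:distances} are in force, and $I_*$ is a stably free left $R$-ideal that is not free.}
\end{center}

By Swan's theorem, $[\nr(I_*)]=0$. Eichler's theorem then forces $A$ to be a totally definite quaternion algebra, and in particular a division ring. Conjugation $x\mapsto\bar x$ is an anti-automorphism of $R$, with $\nr(x)=x\bar x$ and $\tr(x)=x+\bar x$.

\subsection{Reduction}

The theorem follows from two propositions, which are proved in Section~\ref{sec:proofs}. The first supplies two elements of equal norm and different lengths. The second combines them into one element.

\begin{prop}\label{prop:pair}
There is a prime element $q\in\cO$, at which $A$ splits, with the following property. For each $l\in\bN$ there are $u_l,w_l\in R\setminus qR$ such that
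\[
\nr(u_l)=\nr(w_l)=q^{l+2},\qquad \sL(u_l)=\{1\},\qquad \sL(w_l)=\{l\}.
\]
\end{prop}

\begin{prop}\label{prop:combine}
Let $q\in\cO$ be a prime element at which $A$ splits, and let $m\in\bN$. Suppose that $u,w\in R\setminus qR$ both have reduced norm $q^m$, and that $u$ is an atom. Then some $a\in R^\bullet$ has $\sL(a)=\{2\}\cup(1+\sL(w))$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:distances}, assuming Propositions~\ref{prop:pair} and~\ref{prop:combine}]
For each $k\ge2$, the pair $u_{k-1},w_{k-1}$ yields an element $a_k$ with $\sL(a_k)=\{2,k\}$. Hence $\Delta(R^\bullet)=\bN$. If $2\le k\le k'$, then $a_{k'-k+2}\,u_1^{k-2}$ has both $k$ and $k'$ as lengths. A set of lengths that contains $0$ or $1$ is a singleton, so (2) follows.

Suppose that $\theta\colon R^\bullet\to\cB(G_P)$ is a transfer homomorphism. The elements $u_l$ and $\bar u_l$ are atoms, so $\theta(u_l)$ and $\theta(\bar u_l)$ are atoms, and
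\[
\theta(u_l)\,\theta(\bar u_l)=\theta(q)^{l+2}.
\]
All these atoms are therefore sequences over the finite set of terms of $\theta(q)$. No atom is a proper subsequence of another, and by Dickson's lemma every antichain in $\bN_0^s$ is finite. So only finitely many atoms occur, and the left-hand side has bounded length. But $\theta(q)$ is non-empty, so the length of the right-hand side is unbounded. This is a contradiction.
\end{proof}

\subsection{Preliminaries}

Our first lemma is Dirichlet's theorem for $R$. Its proof is the classical argument by which a binary quadratic form is shown to represent primes.

\begin{lemma}\label{lem:dirichlet}
Let $n\in\cO$ be a non-zero non-unit, and let $c\in R$ have reduced norm coprime to $n$. Then there is an $x\in c+nR$ such that $\nr(x)$ is a prime element of $\cO$ dividing neither $n$ nor $\tr(x)$.
\end{lemma}

\begin{proof}
After adding an element of $nR$, we may assume that $c\notin K$. Then $L=K(c)$ is a quadratic extension of $K$. Choose $f\in\bN$ with $f\cO_L\subset R$, and put $\fm=fn\cO_L\subset nR$. Choose $e\in n\cO$ congruent to $1$ modulo each prime of $\cO$ that divides $f$ but not $n$. Then $c'=c+e(1-c)$ lies in $\cO_L\cap(c+nR)$ and is coprime to $\fm$.

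The primes of $L$ that are inert or ramified over $K$ have density zero. By Dirichlet's theorem, the ray class of $c'\cO_L$ modulo $\fm$ therefore contains a prime $\fQ$ that is split over $K$. By the definition of a ray class, $\fQ$ has a generator $x\in c'+\fm\subset c+nR$. Since $\fQ$ is split, $\nr(x)=\mathrm N_{L/K}(x)$ generates the prime $\fQ\cap\cO$, and $\bar x\notin\fQ$. Hence $\tr(x)\notin\fQ$. Finally, $\nr(x)\equiv\nr(c)\pmod n$.
\end{proof}

The second lemma is the familiar fact that a path without backtracking in the tree of $\mathrm{SL}_2$ is a geodesic \cite[Chapter II, \S1]{Se80}. We include a direct proof.

\begin{lemma}\label{lem:chain}
Let $q\in\cO$ be a prime element. Let $I_0\supset I_1\supset\dots\supset I_m$ be left $R$-ideals with $\nr(I_j)=q^j\nr(I_0)$ for all $j$, and suppose that $I_{j+2}\ne qI_j$ for $0\le j\le m-2$. Then there are no other left ideals between $I_m$ and $I_0$.
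\end{lemma}

\begin{proof}
By \eqref{eq:length}, the chain is a composition series of $I_0/I_m$, and this module is $q$-primary. Its composition factors are thus annihilated by $q$. We use induction on $m$, the case $m\le1$ being clear. For $m\ge2$ it suffices to show that $I_1$ is the only maximal submodule of $I_0$ containing $I_m$. Suppose that $M$ is another one. Then $I_1/(M\cap I_1)\cong I_0/M$ is simple, so $M\cap I_1=I_2$ by the induction hypothesis. As $qI_0$ lies in both $M$ and $I_1$, we get $qI_0\subset I_2$. These two ideals have the same norm, so they are equal, contrary to assumption.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:pair} and~\ref{prop:combine}}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
\emph{The prime $q$.} Fix representatives of the finitely many isomorphism classes of left $R$-ideals. Choose a non-zero non-unit $n\in\cO$ that lies in each of them and is divisible by each prime ramified in $A$. Lemma~\ref{lem:dirichlet} gives $x\in1+nR$ such that $q=\nr(x)$ is prime and divides neither $n$ nor $\tr(x)$. Thus $A$ splits at $q$. Each representative $I$ satisfies $Ix\subset I+nR=I$. An arbitrary left $R$-ideal has the form $Ig$, and is then stable under right multiplication by the conjugate $g^{-1}xg$.

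\smallskip
\emph{A non-principal ideal of norm $q\cO$.} We use the standard argument for the connectedness of neighbor graphs (cf.\ \cite{KV10}). Since $A$ splits at $q$, Eichler's theorem applies to the maximal $\cO[1/q]$-order $R[1/q]$. It shows that $I_*[1/q]$ is principal. After replacing $I_*$ by an isomorphic ideal, we therefore have $q^kR\subset I_*\subset R$ for some $k$. A composition series from $R$ down to $I_*$ starts at a principal ideal and ends at a non-principal one. So it contains a step $Rb\supset J'$ with $J'$ non-principal. Then $J=J'b^{-1}$ is non-principal, and $R/J$ is simple and annihilated by $q$. Hence
\[
qR\subset J\subset R\qquad\text{and}\qquad\nr(J)=q\cO.
\]
By the first paragraph, some conjugate $y\in A$ of $x$ satisfies $Jy\subset J$.

\smallskip
\emph{The two elements.} Put $u_l=qy^l$ and $w_l=qx^{l-1}y$. They have reduced norm $q^{l+2}$, and they lie in $R$ because of the chains
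\begin{align}
&R\supset J\supset Jy\supset\dots\supset Jy^l\supset Rqy^l=Ru_l,\label{eq:u}\\
&R\supset J\supset Jy\supset Rqy\supset Rqxy\supset\dots\supset Rqx^{l-1}y=Rw_l.\label{eq:w}
\end{align}
Each step multiplies the norm by $q$. We check that $I_{j+2}\ne qI_j$ in both chains. This is clear when exactly one of $I_j$ and $I_{j+2}$ is principal. In the remaining cases, equality would give $Jy^2=qJ$ or $Rx^2=qR$. Then $y^2/q$ or $x^2/q$ would stabilize a lattice and be integral over $\cO$. This is impossible, as both have trace $\tr(x)^2/q-2\notin\cO$.

By Lemma~\ref{lem:chain}, the chains \eqref{eq:u} and \eqref{eq:w} list all left ideals of $R$ that contain $u_l$ and $w_l$, respectively. The first has two principal members and the second has $l+1$. So $\sL(u_l)=\{1\}$ and $\sL(w_l)=\{l\}$. In each chain the only member of norm $q^2\cO$ is $Jy\ne qR$, and hence $u_l,w_l\notin qR$.
\end{proof}

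\begin{proof}[Proof of Proposition~\ref{prop:combine}]
Put $\fq=q\cO$. In $R_\fq\cong M_2(\cO_\fq)$, the matrices $u$ and $w$ have determinant $q^m$ and are not divisible by $q$. Both therefore have the Smith normal form $\diag(1,q^m)$, and so
\[
u\varepsilon=\delta w\qquad\text{for some }\delta,\varepsilon\in R_\fq^\times.
\]
Since $R/q^mR=R_\fq/q^mR_\fq$, Lemma~\ref{lem:dirichlet} gives $z\in R$ with $z\equiv\varepsilon\pmod{q^mR_\fq}$ such that $r=\nr(z)$ is a prime element coprime to $q$. Set $a=uz$. Then
\[
a\bar w\equiv\delta w\bar w=\delta q^m\equiv0\pmod{q^mR_\fq},
\]
so $aw^{-1}=q^{-m}a\bar w\in R$. Thus $Ra\subset Rz\cap Rw$.

We have $\nr(a)=q^mr$. By \eqref{eq:length}, the primary decomposition of $R/Ra$ is
\[
R/Ra=(Rz/Ra)\oplus(Rw/Ra),
\]
where the first summand is $q$-primary of length $m$, and the second is $r$-primary and simple. A submodule is the sum of its primary components. Hence every left ideal between $Ra$ and $R$ is contained in $Rz$ or contains $Rw$. As $u$ is an atom, the only principal left ideals between $Ra=Ruz$ and $Rz$ are these two.

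The principal left ideals containing $a$ are therefore $Ra$, $Rz$, and those containing $w$. A comparison of norms shows that, among them, $Rz$ is comparable only with itself, $R$ and $Ra$. So the maximal chains are $R\supset Rz\supset Ra$, and the maximal chains from $R$ to $Rw$ extended by $Ra$. This gives $\sL(a)=\{2\}\cup(1+\sL(w))$.
\end{proof}

\end{document}
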